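\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand{\Hb}{\mathcal H_\beta}
\newcommand{\Om}{\Omega_\beta}
\newcommand{\ph}{\phi_\beta}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\title{KMS Reconstruction with Contraction Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{Abstract:}
A short proof is given of the theorem of Birke and Fr\"ohlich that
recovers a KMS state and its real-time Green functions from
\emph{reflection-positive Green functions on an imaginary-time circle}.
The Wick rotation is carried out by an \emph{explicit recursion
involving only bounded operators}, obtained by treating the positive and
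the negative spectrum of the Liouvillian separately. Analyticity can be
read off from this recursion, and the commutation of the left and right
representations and the KMS condition follow in a few lines. The proof
is self-contained, including the construction of the Liouvillian. One
hypothesis of the theorem, a norm bound on the Green functions, turns
out to follow from the others.
}

\section{Introduction and Summary of Results}

This paper is concerned with the passage from \emph{imaginary to real
time} for a quantum system at inverse temperature $\beta$. One is given
Green functions of points on a circle of length $\beta$, and one looks
for a Hilbert space, a time evolution $e^{itL}$ and an equilibrium state
that produce them. The Main Theorem of Birke and
Fr\"ohlich~[\ref{BF}, Section~3.2] solves this problem for an arbitrary
unital $C^*$-algebra of observables. Our aim is to simplify its proof.

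At zero temperature, in the setting of Osterwalder and
Schrader~[\ref{OS}], the Hamiltonian is non-negative. For bounded
observables the continuation is then immediate, since the Green
functions are matrix elements of products of observables and holomorphic
contraction semigroups. At positive temperature the \emph{Liouvillian}
$L$ is in general unbounded in both directions, and the corresponding
products contain unbounded factors. In~[\ref{BF}] these products are
controlled by an induction on their domains. Each step introduces a
spectral cutoff, continues an identity involving the modular conjugation,
removes the cutoff, interpolates by convexity and removes a cutoff once
more. The commutation of the left and right representations is the
subject of a separate lemma.

We show that no product of unbounded operators is needed. The Hilbert
space is spanned by vectors attached to strings of observables placed on
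the half circle $[0,\beta/2]$. To compute the component of such a vector
on which $L\ge0$, \emph{slide the string to the left} until its first
observable reaches $0$, where it acts by left multiplication. To compute
the component on which $L<0$, \emph{slide the string to the right} until
its last observable reaches $\beta/2$, where it acts by right
multiplication. In both cases the displacement is undone by a
contraction, and the remaining string is shorter by one. The result is
formula~(\ref{rec}) below. It makes sense for complex times as it stands,
and it is the analytic continuation we are looking for.

Let us indicate what is owed to earlier work. The operator-algebraic KMS
condition and its commuting left and right representations go back to
Haag, Hugenholtz and Winnink~[\ref{HHW}], and the continuation from real
to imaginary times to Araki~[\ref{A}]. Klein and Landau~[\ref{KL2}]
obtained a reconstruction theorem for stochastically positive systems.
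Gielerak, Jak\'obczyk and Olkiewicz~[\ref{GJO1}] reconstructed
$W^*$-KMS systems from multi-time Euclidean Green functions before
[\ref{BF}] appeared. We know their result through the version stated
in~[\ref{GJO2}, Theorem~2.2], and our comparison of proofs is
with~[\ref{BF}] only. For a treatment of two-point functions by standard
subspaces, see Neeb and \'Olafsson~[\ref{NO}].

The definitions of the Hilbert space, of the conjugation $J$ and of the
two representations are those of~[\ref{BF}]. So are the ideas of
approaching a string from both ends of the half circle, and of reaching
the full tube through scalar products of two vectors.
Lemma~\ref{lemL} is a form of the theorem on symmetric local semigroups
due to Fr\"ohlich~[\ref{F}] and to Klein and Landau~[\ref{KL1}], which is
quoted in~[\ref{BF}]. We prove it in full, but claim no novelty for it;
the argument by self-adjoint extension is, as we recall it, in the spirit
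of~[\ref{F}]. Splitting a Liouvillian into its positive and negative
parts is a familiar device for two-point functions; see
e.g.~[\ref{Ja}]. The contribution of the present paper is the
recursion~(\ref{rec}), which we have not found in the literature, and
the derivation of the theorem from it.

Section~2 fixes conventions. The theorem is stated in
Section~\ref{secmain} and proven in Sections~\ref{secone}
and~\ref{sectwo}.

\section{KMS States and Some Standard Facts}

\subsection{The KMS Condition}\label{seckms}

Scalar products are linear in the first argument, and we abbreviate
\[h:=\beta/2 .\]
Let $\alpha_t$ be a one-parameter group of $\star$-automorphisms of a
$C^*$-algebra $\mathcal A$. A state $\omega$ is a \emph{$\beta$-KMS
state} if, for all $A,B\in\mathcal A$, there is a bounded continuous
function $f$ on the strip $0\le\Im z\le\beta$, holomorphic inside, with
\begin{equation}\label{kms}
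f(t)=\omega(B\alpha_t(A)),\qquad f(t+i\beta)=\omega(\alpha_t(A)B),
\qquad t\in\R .
\end{equation}
(Smearing in $t$ and shifting the contour gives the formulation with
entire elements used in~[\ref{BF}].)

The example to keep in mind, although it is not used in the proof, is a
Gibbs state with Hamiltonian $H$ normalized by
$\mathrm{tr}\,e^{-\beta H}=1$. The vectors constructed below are then the
Hilbert--Schmidt operators
\[e^{-\tau_1H}a_1e^{-(\tau_2-\tau_1)H}a_2\cdots a_ne^{-(h-\tau_n)H},\]
with $LX=[H,X]$, $JX=X^*$, $\lambda(a)X=aX$ and $\rho(a)X=Xa^*$.

\subsection{Tools}

We use the spectral theorem, Stone's theorem, square roots in a
$C^*$-algebra, the maximum principle for bounded functions on a strip,
and two further textbook facts.
\begin{description}
\item[Von Neumann's theorem:] A densely defined symmetric operator with
equal deficiency indices has a self-adjoint
extension~[\ref{RS}, Section~X.1].
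\item[Identity theorem:] If $C\subset\R^n$ is open and convex, a
holomorphic function on $C+i\R^n$ that vanishes on $C$ vanishes
identically. (Its Taylor series at a point of $C$ is zero.)
\end{description}

\section{The Reconstruction Theorem}

\subsection{Green Functions on a Circle}

Let $\mathcal S$ be a separable topological space with a continuous
involution $a\mapsto a^*$. A \emph{string} is a finite, possibly empty,
sequence
\[w=(a_1,\tau_1,\ldots,a_n,\tau_n)\]
of \emph{letters} $a_j\in\mathcal S$ and \emph{times} $\tau_j$. We write
$vw$ for the concatenation of two strings and $w+\tau$ for the string
with $\tau$ added to all its times. The \emph{reflected} string is
\begin{equation}
w^\sharp:=(a_n^*,h-\overline{\tau_n},\ldots,a_1^*,h-\overline{\tau_1}),
\end{equation}
so that $w^{\sharp\sharp}=w$ and $(w+\tau)^\sharp=w^\sharp-\overline\tau$.
Times are real until Lemma~\ref{lemPhi}. We call $w$ \emph{interior} if
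$0<\tau_1<\cdots<\tau_n<h$; the empty string counts as interior.

The data are complex numbers $\ph(w)$, with $\ph(\emptyset)=1$, given for
all strings with times in
\[\mathbf T^n_<:=\{\tau_1<\cdots<\tau_n<\tau_1+\beta\}.\]
In this notation the hypotheses of~[\ref{BF}] read as follows.
\begin{description}
\item[(P1) Continuity:] $\ph(w)$ is jointly continuous in the letters for
fixed times, and jointly continuous in the times for fixed letters.
\item[(P2) Translation invariance:] $\ph(w+\tau)=\ph(w)$ for $\tau\in\R$.
\item[(P3) KMS condition:] $\ph(vw)=\ph\big(w\,(v+\beta)\big)$.
\item[(P4) Reflection positivity:] The kernel
$(v,w)\mapsto\ph\big(v\,(w^\sharp+h)\big)$ on the set of interior strings
is positive semi-definite.
\end{description}
For the second part of the theorem, $\mathcal S$ is a unital
$C^*$-algebra, $^*$ is its adjoint operation (the topology in (P1) need
not be the norm topology), and the following is assumed.
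\begin{description}
\item[(P$^*$i)] $\ph(w)$ is linear in each letter and extends
continuously, in the times, to the closure of $\mathbf T^n_<$.
\item[(P$^*$ii)]
$\ph\big(v\,(a,\tau,b,\tau)\,w\big)=\ph\big(v\,(ab,\tau)\,w\big)$.
\item[(P$^*$iii)] $\ph\big(v\,(\mathbf1,\tau)\,w\big)=\ph(vw)$.
\end{description}
In~[\ref{BF}] one also requires the bound (P$^*$iv),
$|\ph(w)|\le\prod_j\|a_j\|$. We shall not need it.

\subsection{The Main Theorem}\label{secmain}

\textbf{Main Theorem} (Birke--Fr\"ohlich)

{\em
(1) Suppose that (P1)--(P4) hold. There are a separable Hilbert space
$\Hb$, a self-adjoint operator $L$, a unit vector $\Om$ and an
anti-unitary involution $J$ such that
\begin{equation}\label{one}
e^{itL}\Om=\Om,\qquad J\Om=\Om,\qquad Je^{itL}=e^{itL}J
\qquad(t\in\R).
\end{equation}
They are determined, up to unitary equivalence, by the existence of a
total family of vectors $\Phi(w)$, indexed by the interior strings, with
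$\Phi(\emptyset)=\Om$ and
\begin{align}
\langle\Phi(v),\Phi(w)\rangle&=\ph\big(v\,(w^\sharp+h)\big),\label{ip}\\
e^{-\tau L}\Phi(w)&=\Phi(w+\tau)
\quad\text{if $w+\tau$ is interior},\label{shift}\\
J\Phi(w)&=\Phi(w^\sharp).\label{J}
\end{align}

(2) Suppose that (P$^*$i)--(P$^*$iii) hold as well, and put
$\alpha_t(A):=e^{itL}Ae^{-itL}$. Then the Green functions determine a
$\star$-representation $\lambda$ of $\mathcal S$ on $\Hb$, and an
anti-linear one, $\rho(a)=J\lambda(a)J$, with the following properties.
\begin{enumerate}
\item[(a)] $[\alpha_t(\lambda(a)),\alpha_s(\rho(b))]=0$ for all
$a,b\in\mathcal S$ and $s,t\in\R$.
\item[(b)] $\omega_\beta:=\langle(\cdot)\Om,\Om\rangle$ is a $\beta$-KMS
state for $\alpha_t$ on the $C^*$-algebra $\mathcal A$ generated by all
the operators $\alpha_t(\lambda(a))$.
\item[(c)] For $a_1,\ldots,a_n\in\mathcal S$, the real-time Green function
\begin{equation}\label{rt}
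\omega_\beta\big(\alpha_{t_1}(\lambda(a_1))\cdots
\alpha_{t_n}(\lambda(a_n))\big)
\end{equation}
is the boundary value of a function $F_\beta$ holomorphic on the tube
\[\mathcal T_n:=\{z\in\C^n\mid\Im z_1<\cdots<\Im z_n<\Im z_1+\beta\},\]
and $F_\beta(i\tau_1,\ldots,i\tau_n)=\ph(a_1,\tau_1,\ldots,a_n,\tau_n)$
on $\mathbf T^n_<$.
\end{enumerate}
}

\textbf{Remark:} The shift in (\ref{shift}) is written $e^{\tau L}$ in
the proof given in~[\ref{BF}]. Our sign is the one that matches the
substitution $t_j=i\tau_j$ in the statement of the theorem.

\subsection{Proof of Part (1)}\label{secone}

\subsubsection*{i) The Hilbert space}

By (P4), the right side of (\ref{ip}) defines a semi-definite scalar
product on the formal linear combinations of interior strings. Dividing
by the null vectors and completing, we obtain $\Hb$ and vectors $\Phi(w)$
obeying (\ref{ip}), uniquely up to a unitary map. Put
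$\Om:=\Phi(\emptyset)$.

Since $\|\Phi(v)-\Phi(w)\|^2$ is a combination of four values of $\ph$,
(P1) shows that $\Phi(w)$ is norm continuous in the letters for fixed
times, and in the times for fixed letters. Strings with rational times
and letters in a countable dense set therefore give a total set, and
$\Hb$ is separable.

\subsubsection*{ii) The Liouvillian}

\begin{lemma}\label{lemL}
Consider a family of continuous curves $x:I_x\to\mathcal H$, defined on
open intervals, whose values are total in a Hilbert space $\mathcal H$.
Suppose that, for any two curves $x,y$ of the family,
$\langle x(\sigma),y(\tau)\rangle$ depends only on $\sigma+\tau$. Then
there is exactly one self-adjoint operator $L$ such that
\begin{equation}\label{flow}
x(\sigma)=e^{-(\sigma-\tau)L}x(\tau)
\qquad\text{for all $x$ and all }\sigma,\tau\in I_x .
\end{equation}
\end{lemma}

\textbf{Proof:} For real $f\in C_0^\infty(I_x)$ let
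$x[f]:=\int f(\sigma)x(\sigma)\,\mathrm d\sigma$. These vectors span a
dense subspace. Writing $\langle x(\sigma),y(\tau)\rangle=k(\sigma+\tau)$,
we have
\[\langle x[f'],y[g]\rangle=\int k(s)\,(f*g)'(s)\,\mathrm ds
=\langle x[f],y[g']\rangle .\]
Hence $L_0x[f]:=x[f']$ defines a symmetric operator on that subspace. (It
is well defined: if a combination of the $x[f]$ vanishes, its proposed
image is orthogonal to every $y[g]$.) The operator $L_0\oplus(-L_0)$ has
equal deficiency indices, so it has a self-adjoint extension $M$ on
$\mathcal H\oplus\mathcal H$. We identify $\mathcal H$ with the first
summand.

Let $E$ be the spectral projection of $M$ for $[-N,N]$. The identity
$Ex[f']=MEx[f]$ says that the continuous curve $Ex$ solves $u'=-(ME)u$ in
the sense of distributions. As $ME$ is bounded,
$Ex(\sigma)=e^{-(\sigma-\tau)M}Ex(\tau)$. Letting $N\to\infty$ and using
that $e^{-(\sigma-\tau)M}$ is closed, we obtain (\ref{flow}) with $M$ in
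place of $L$.

It follows that $\zeta\mapsto e^{-\zeta M}x(\tau)$ is holomorphic on the
strip $\Re\zeta\in I_x-\tau$. Its values lie in $\mathcal H$ for real
$\zeta$, hence for all $\zeta$, in particular on the imaginary axis. Thus
$e^{itM}\mathcal H\subset\mathcal H$ for all real $t$. So $\mathcal H$
reduces $M$, and we take for $L$ the part of $M$ in $\mathcal H$.

Finally, for any $L$ satisfying (\ref{flow}), $e^{itL}x(\tau)$ is the
value at $\zeta=-it$ of the holomorphic continuation of
$\zeta\mapsto x(\tau+\zeta)$. This proves uniqueness.\fin

For each interior string $w$, take the curve $\tau\mapsto\Phi(w+\tau)$ on
the interval where $w+\tau$ is interior. By (\ref{ip}) and (P2),
\[\langle\Phi(v+\sigma),\Phi(w+\tau)\rangle
=\ph\big((v+\sigma+\tau)\,(w^\sharp+h)\big).\]
Lemma~\ref{lemL} therefore gives a unique $L$ satisfying (\ref{shift}).
The curve of the empty string is constant, so $e^{itL}\Om=\Om$.

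\subsubsection*{iii) The conjugation}

Using first (P2) and then (P3), we find
\[\langle\Phi(v^\sharp),\Phi(w^\sharp)\rangle
=\ph\big((v^\sharp-h)\,w\big)=\ph\big(w\,(v^\sharp+h)\big)
=\langle\Phi(w),\Phi(v)\rangle .\]
So (\ref{J}) defines an anti-unitary involution, and $J\Om=\Om$. Since
$(w+\tau)^\sharp=w^\sharp-\tau$, the self-adjoint operator $-JLJ$ also
satisfies (\ref{shift}). By uniqueness it equals $L$, which means that
$Je^{itL}=e^{itL}J$. Part (1) is proven.\fin

\subsection{Proof of Part (2)}\label{sectwo}

\subsubsection*{i) The two representations}

Call a string \emph{admissible} if $0\le\tau_1\le\cdots\le\tau_n\le h$. By
(P$^*$i), the right side of (\ref{ip}) is continuous in the times of
admissible strings $v,w$. By the Cauchy criterion, $\Phi$ therefore
extends continuously to admissible strings. Relations (\ref{ip}) and
(\ref{J}) persist, and (P2), (P3) hold on the closure of $\mathbf T^n_<$.
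Let $\mathcal D$ be the dense subspace spanned by the vectors $\Phi(w)$
with $w$ admissible.

By (P3),
\[\langle\Phi((a,0)\,v),\Phi(w)\rangle
=\ph\big(v\,(w^\sharp+h)\,(a,\beta)\big)
=\langle\Phi(v),\Phi((a^*,0)\,w)\rangle .\]
Hence $\lambda(a)\Phi(w):=\Phi((a,0)\,w)$ is a well defined operator from
$\mathcal D$ to $\mathcal D$, with $\lambda(a^*)\subset\lambda(a)^*$.
Taking scalar products with the vectors $\Phi(v)$ and using
(P$^*$i)--(P$^*$iii), we see that $\lambda$ is linear, multiplicative and
unital. Write $\|a\|^2\mathbf1=a^*a+b^*b$ with $b\in\mathcal S$. Then
\[\|a\|^2\|\xi\|^2=\|\lambda(a)\xi\|^2+\|\lambda(b)\xi\|^2,
\qquad\xi\in\mathcal D,\]
so $\|\lambda(a)\|\le\|a\|$ and $\lambda$ extends to a
$\star$-representation on $\Hb$. With $\rho(a):=J\lambda(a)J$ and
(\ref{J}), we have
\begin{equation}\label{lr}
\lambda(a)\Phi(w)=\Phi\big((a,0)\,w\big),\qquad
\rho(a)\Phi(w)=\Phi\big(w\,(a^*,h)\big).
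\end{equation}

\subsubsection*{ii) The Wick rotation}

Let $P_+$ and $P_-$ be the spectral projections of $L$ for $[0,\infty)$
and $(-\infty,0)$. For $\Re\zeta\ge0$, the operators
\[e^{-\zeta L}P_+\qquad\text{and}\qquad e^{\zeta L}P_-\]
are \emph{contractions}. They are strongly continuous in $\zeta$, and
holomorphic for $\Re\zeta>0$. If $s\ge0$ and the strings $w$, $w+s$ are
both admissible, then
\begin{equation}\label{slide}
P_+\Phi(w+s)=e^{-sL}P_+\Phi(w),\qquad
P_-\Phi(w)=e^{sL}P_-\Phi(w+s).
\end{equation}
Indeed, this follows from (\ref{shift}) when both strings are interior,
and in general by continuity in $s$ and in the times of $w$.

We now allow complex times $\zeta_j$, in the closed tube
\[K_n:=\{\zeta\in\C^n\mid0\le\Re\zeta_1\le\cdots\le\Re\zeta_n\le h\}.\]
The physical time $t$ will correspond to $\zeta=-it$.

\begin{lemma}\label{lemPhi}
For fixed letters, $\Phi(a_1,\zeta_1,\ldots,a_n,\zeta_n)$ extends to a
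function continuous on $K_n$ and holomorphic in its interior. The
extension satisfies (\ref{J}), (\ref{lr}) and
\begin{equation}\label{real}
e^{itL}\Phi(w)=\Phi(w-it),\qquad t\in\R .
\end{equation}
\end{lemma}

\textbf{Proof:} For $n\ge1$, let $w'$ and $w''$ be obtained from
$w=(a_1,\zeta_1,\ldots,a_n,\zeta_n)$ by deleting the first and the last
pair, respectively. We claim that, for real times,
\begin{equation}\label{rec}
\boxed{\;\begin{aligned}
\Phi(w)={}&e^{-\zeta_1L}P_+\,\lambda(a_1)\,\Phi(w'-\zeta_1)\\
&+e^{(h-\zeta_n)L}P_-\,\rho(a_n^*)\,\Phi(w''+h-\zeta_n).
\end{aligned}\;}
\end{equation}
The string $w-\zeta_1$ begins with $(a_1,0)$, and $w+h-\zeta_n$ ends with
$(a_n,h)$. So, by (\ref{slide}) and (\ref{lr}), the first term is
$P_+\Phi(w)$ and the second is $P_-\Phi(w)$. This proves the claim.

For $\zeta\in K_n$, take (\ref{rec}) as a recursive \emph{definition},
starting from $\Phi(\emptyset)=\Om$. We have $\Re\zeta_1\ge0$ and
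$\Re(h-\zeta_n)\ge0$, and the two shorter strings have their times in
$K_{n-1}$. If $\zeta$ is in the interior of $K_n$, these inequalities are
strict and those times are in the interior of $K_{n-1}$. Continuity and
holomorphy thus pass from $n-1$ to $n$.

Replacing $w$ by $w-it$ leaves the two shorter strings unchanged and
multiplies both exponentials by $e^{itL}$. This gives (\ref{real}).

The functions $J\Phi(w^\sharp)$, $\Phi((a,0)\,w)$ and $\Phi(w\,(a^*,h))$
are continuous on $K_n$ and holomorphic in its interior. For the first,
this is because $J$ and $\sharp$ both conjugate. The other two are
locally uniform limits of $\Phi((a,\epsilon)\,w)$ and
$\Phi(w\,(a^*,h-\epsilon))$ as $\epsilon\downarrow0$. The identity theorem
now extends (\ref{J}) and (\ref{lr}) from real times to $K_n$.\fin

\subsubsection*{iii) Real times}

Combining (\ref{lr}) with (\ref{real}), we obtain
\begin{equation}\label{insert}
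\begin{aligned}
\alpha_t(\lambda(a))\,\Phi(w)&=\Phi\big((a,-it)\,w\big),\\
\alpha_s(\rho(b))\,\Phi(w)&=\Phi\big(w\,(b^*,h-is)\big).
\end{aligned}
\end{equation}

\textbf{Proof of (a):} Applied to $\Phi(w)$ in either order, the two
operators in (\ref{insert}) yield
$\Phi\big((a,-it)\,w\,(b^*,h-is)\big)$.\fin

\textbf{Proof of (b):} To a monomial
$A=\alpha_{t_1}(\lambda(a_1))\cdots\alpha_{t_n}(\lambda(a_n))$ associate
the string $u=(a_1,-it_1,\ldots,a_n,-it_n)$. The string associated with
$A^*$ is $(u+h)^\sharp$. By (\ref{insert}) and (\ref{J}),
\begin{equation}\label{mono}
\Phi(u)=A\Om,\qquad\Phi(u+h)=JA^*\Om .
\end{equation}
Put $X_A(z):=\Phi(u-iz)$ for $0\le\Im z\le h$. In formula (\ref{rec}) for
this vector, only the two contractions depend on $z$. Hence $X_A$ is
bounded and continuous on the strip, and holomorphic inside. Its boundary
values are
\[X_A(t)=e^{itL}A\Om,\qquad X_A(t+ih)=e^{itL}JA^*\Om .\]
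For a second monomial $B$, set
\[f(z):=\langle X_A(z/2),X_{B^*}(-\overline z/2)\rangle,
\qquad0\le\Im z\le\beta .\]
This function is bounded, continuous, and holomorphic inside the strip.
By (\ref{one}),
\begin{align*}
f(t)&=\langle e^{itL}A\Om,B^*\Om\rangle=\omega_\beta(B\alpha_t(A)),\\
f(t+i\beta)&=\langle Je^{itL}A^*\Om,JB\Om\rangle
=\langle B\Om,e^{itL}A^*\Om\rangle=\omega_\beta(\alpha_t(A)B).
\end{align*}
This is (\ref{kms}). It extends by linearity to sums of monomials. The
maximum principle gives $|f|\le\|A\|\,\|B\|$, so it extends to their norm
closure $\mathcal A$.\fin

\textbf{Proof of (c):} For $z\in\mathcal T_n$, put $\zeta_j:=-iz_j$ and
$w:=(a_1,\zeta_1,\ldots,a_n,\zeta_n)$. We cut the circle into two halves
at points $c$ and $c+h$. For $c\in\R$ and $0\le k\le n$, let $U_{c,k}$ be
the subset of $\mathcal T_n$ on which
\[\Im z_j\in(c,c+h)\ \text{ for }j\le k,\qquad
\Im z_j\in(c+h,c+\beta)\ \text{ for }j>k .\]
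These sets cover $\mathcal T_n$: given $z$, choose $c$ in
$(\Im z_n-\beta,\Im z_1)$ with $c+h$ different from every $\Im z_j$.

On $U_{c,k}$ we can write $w-c=u\,(v^\sharp+h)$, where the times of $u$
and $v$ lie in the interiors of $K_k$ and $K_{n-k}$. Those of $u$ are
holomorphic in $z$, and those of $v$ are anti-holomorphic. Therefore
\begin{equation}\label{F1}
F_\beta(z):=\langle\Phi(u),\Phi(v)\rangle
\end{equation}
is holomorphic on $U_{c,k}$. For purely imaginary $z$ it equals
$\ph(w-c)=\ph(w)$, by (\ref{ip}) and (P2). The intersection of two sets
$U_{c,k}$ is an open tube with convex base, so the corresponding
definitions agree there by the identity theorem. Thus $F_\beta$ is a
holomorphic function on $\mathcal T_n$ with the required values at
imaginary times.

Finally, let $z\in\mathcal T_n$ tend to $t\in\R^n$, and choose
$c<\Im z_1$ tending to $0$. Eventually $z\in U_{c,n}$, so that
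$F_\beta(z)=\langle\Phi(w-c),\Om\rangle$. By the continuity of $\Phi$ on
$K_n$ and by (\ref{mono}), this converges to (\ref{rt}). The proof of the
Main Theorem is complete.\fin

\textbf{Remark:} The sharp norm bound was not needed, but it can be
recovered by the convexity argument of~[\ref{BF}]. Let $w$ have its times
in $K_n$. By (\ref{rec}) and the spectral theorem, $\|\Phi(w+s)\|^2$ is a
superposition of real exponentials in $s$ with non-negative weights, for
$-\Re\zeta_1\le s\le h-\Re\zeta_n$. It is therefore convex, and is
largest at an endpoint. There (\ref{insert}) removes one letter $a_j$ at
the cost of a factor $\|a_j\|$ in the norm. By induction,
$\|\Phi(w)\|\le\prod_j\|a_j\|$, and (\ref{F1}) gives
\[|F_\beta(z)|\le\prod_{j=1}^n\|a_j\|,\qquad z\in\mathcal T_n .\]
In particular, \emph{(P$^*$iv) is a consequence of the other hypotheses}.

\section*{Bibliography}
\begin{enumerate}

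\item\label{BF}
L. Birke and J. Fr\"ohlich, {\em KMS, etc.}, Rev.\ Math.\ Phys.\
\textbf{14}, 829--871 (2002); arXiv:math-ph/0204023

\item\label{OS}
K. Osterwalder and R. Schrader, {\em Axioms for Euclidean Green's
Functions}, Commun.\ Math.\ Phys.\ \textbf{31}, 83--112 (1973), and
\textbf{42}, 281--305 (1975)

\item\label{HHW}
R. Haag, N. Hugenholtz and M. Winnink, {\em On the Equilibrium States in
Quantum Statistical Mechanics}, Commun.\ Math.\ Phys.\ \textbf{5},
215--236 (1967)

\item\label{A}
H. Araki, {\em Multiple Time Analyticity of a Quantum Statistical State
Satisfying the KMS Boundary Condition}, Publ.\ RIMS Kyoto Univ.\ Ser.\ A
\textbf{4}, 361--371 (1968)

\item\label{KL2}
A. Klein and L.J. Landau, {\em Stochastic Processes Associated with KMS
States}, J. Funct.\ Anal.\ \textbf{42}, 368--428 (1981)

\item\label{GJO1}
R. Gielerak, L. Jak\'obczyk and R. Olkiewicz, {\em $W^*$-KMS Structure
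from Multi-Time Euclidean Green Functions}, J. Math.\ Phys.\ \textbf{35},
6291--6303 (1994)

\item\label{GJO2}
R. Gielerak, L. Jak\'obczyk and R. Olkiewicz, {\em Stochastically
Positive Structures on Weyl Algebras. The Case of Quasi-Free States},
arXiv:quant-ph/9704039

\item\label{NO}
K.-H. Neeb and G. \'Olafsson, {\em KMS Conditions, Standard Real
Subspaces and Reflection Positivity on the Circle Group}, Pacific J.
Math.\ \textbf{299}, 117--169 (2019)

\item\label{F}
J. Fr\"ohlich, {\em Unbounded, Symmetric Semigroups on a Separable
Hilbert Space Are Essentially Selfadjoint}, Adv.\ Appl.\ Math.\
\textbf{1}, 237--256 (1980)

\item\label{KL1}
A. Klein and L.J. Landau, {\em Construction of a Unique Self-Adjoint
Generator for a Symmetric Local Semigroup}, J. Funct.\ Anal.\
\textbf{44}, 121--137 (1981)

\item\label{Ja}
C.D. J\"akel, {\em Decay of Spatial Correlations in Thermal States},
arXiv:hep-th/9803233

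\item\label{RS}
M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics II:
Fourier Analysis, Self-Adjointness}, Academic Press, New York, 1975

\end{enumerate}

\end{document}
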